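\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[A relative characterization of projective space]{A relative characterization of projective space via lengths of extremal rays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E30; Secondary 14J17, 14J45}
\keywords{lengths of extremal rays, projective bundles, log canonical centers, foliations}

\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Nlc}{Nlc}
\DeclareMathOperator{\mult}{mult}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
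\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
We classify log Fano contractions near a fiber that has a component of dimension $d$ and contains no rational curve of degree at most $d$. In the birational case the pair is assumed to be log canonical at the generic point of that component. The fiber is $\PP^d$, and the contraction is locally either a $\PP^d$-bundle or the blow-up of an ideal with $d+1$ generators. We deduce a characterization of projective bundles by lengths of extremal rays of algebraically integrable foliations.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\mathbb C$. By \cite{CMSB} and \cite{Keb02}, a smooth projective $n$-fold on which all curves have anticanonical degree at least $n+1$ is $\PP^n$. Fujino, Jovinelly, Lehmann and Riedl \cite[Theorem 1.1]{FJLR} reached the same conclusion for a singular pair with one extremal ray of length greater than $n$. They also proved that the length is at most $d+1$ whenever some fiber of the contraction has a component of dimension $d>0$ \cite[Corollary 2.3]{FJLR}. Their characterization thus describes the top range $(d,d+1]$ of lengths in the single case $d=n$.

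We describe this range for every $d$. A \emph{pair} $(X,\Delta)$ consists of a normal variety and an effective $\RR$-divisor with $K_X+\Delta$ $\RR$-Cartier, and $\Nlc(X,\Delta)$ is its non-lc locus. A \emph{contraction} is a projective morphism $\varphi\colon X\to W$ with $\varphi_*\cO_X=\cO_W$. We call it \emph{log Fano} if $-(K_X+\Delta)$ is $\varphi$-ample; this includes no condition on singularities. The \emph{degree} of a contracted curve $C$ is $-(K_X+\Delta)\cdot C$. For a closed point $w\in W$, let $l_w$ be the least degree of a rational curve in $\varphi^{-1}(w)$, or $+\infty$ if there is none. If $\varphi$ contracts an extremal ray $R$, then $l_w$ is at least the length $l(R)$.

\begin{thm}\label{thm:main}
Let $(X,\Delta)$ be a pair and let $\varphi\colon X\to W$ be a log Fano contraction. Suppose that $\varphi^{-1}(w)$ has an irreducible component $F$ of dimension $d\geq 1$ and that
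\[
\lambda:=l_w>d.
\]
If $\varphi$ is birational, suppose also that $F\not\subset\Nlc(X,\Delta)$. Then the scheme-theoretic fiber over $w$ is $\PP^d$, and $\lambda\leq d+1$. After replacing $W$ by an \'etale neighborhood of $w$, one of the following holds.
\begin{enumerate}
\item $X\simeq\PP^d\times W$ over $W$.
\item The morphism $\varphi$ is birational and $(X,\Delta)$ is log canonical. The variety $X$ is the graph of the map $W\dashrightarrow\PP^d$ given by a mobile linear system $\cM$ of dimension $d$ such that $(W,\varphi_*\Delta+\lambda\cM)$ is log canonical. The exceptional locus is $\PP^d\times T$ for a closed subset $T\subset W$.
\end{enumerate}
Conversely, let $(W,\Gamma+\lambda\cM)$ be log canonical, where $\Gamma\geq0$, the system $\cM$ is mobile of dimension $d$, and $\lambda>d$. Then the normalized graph $X$ of $\cM$ carries a log canonical boundary $\Delta\geq 0$ with $\varphi_*\Delta=\Gamma$ such that $X\to W$ is log Fano and every positive-dimensional fiber has dimension $d$ and $l_w=\lambda$.
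\end{thm}

See Definition \ref{def:system} for log canonicity of a linear system. In case (2), $\varphi$ is locally the blow-up of an ideal with $d+1$ generators; it can be small. No bound on the dimensions of the other components of $\varphi^{-1}(w)$ is assumed. The case $d=\dim X$ gives back \cite[Theorem 1.1]{FJLR}, which is an input to our proof.

For smooth $X$ and $\Delta=0$, H\"oring and Novelli \cite[Theorem 1.3]{HN13} proved that equidimensional elementary contractions of fiber type and maximal length are projective bundles. Andreatta and Occhetta \cite[Section 5]{AO02} characterized smooth blow-ups by their length. Fujino and Sato treated toric contractions of fiber type in \cite{FS18,FS26} and bounded the lengths of birational toric rays in \cite{FS17}. The results of adjunction theory in this direction \cite{Fujita87,AW93,And95} assume that $-K_X$ is relatively a large multiple of a line bundle. Here that line bundle has to be constructed.

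Theorem \ref{thm:main} gives singular versions of both of the smooth results. By a $\PP^d$-bundle we mean a smooth projective morphism with fibers $\PP^d$; it is trivial \'etale locally on the base.

\begin{cor}\label{cor:canonical}
Let $X$ be a projective variety with canonical singularities and let $\varphi$ be the contraction of a $K_X$-negative extremal ray $R$. If a fiber has a component $F$ of dimension $d\geq1$ and $l(R)>d$, then $\varphi$ is a $\PP^d$-bundle over a neighborhood of $\varphi(F)$.
\end{cor}

\begin{cor}\label{cor:klt}
Let $(X,\Delta)$ be a projective klt pair and let $\varphi$ be a birational contraction of a $(K_X+\Delta)$-negative extremal ray $R$. Suppose that a fiber has a component $F$ of dimension $d\geq 1$ and that $l(R)\geq d$. Then this fiber is $\PP^d$. \'Etale locally at $\varphi(F)$, the morphism $\varphi$ is the blow-up of an ideal with $d+1$ generators, and its exceptional locus is a $\PP^d$-bundle over its image.
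\end{cor}

One can also replace $\dim X$ by the rank of a foliation. For toric foliations this was done in \cite{FS23,FS24}.

\begin{thm}\label{thm:foliation}
Let $\cF$ be an algebraically integrable foliation of rank $r\geq1$ on a normal projective variety $X$, and let $\Delta\geq0$ be a $\QQ$-divisor with $(\cF,\Delta)$ log canonical. Let $R\subset\NE(X)$ be a $(K_\cF+\Delta)$-negative extremal ray such that $-(K_\cF+\Delta)\cdot C>r$ for every rational curve $C$ with class in $R$. Then $R$ is contracted by a $\PP^r$-bundle $X\to W$, and $\cF=T_{X/W}$.
\end{thm}

\begin{rem}
Example \ref{ex:sharp} shows that the numerical hypotheses above are optimal and that the condition $F\not\subset\Nlc(X,\Delta)$ is needed for birational contractions. We do not describe jumping fibers all of whose components have dimension at least $l_w$, and we do not treat foliations with transcendental leaves.
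\end{rem}

Most of the work lies in the birational case. We make $F$ a log canonical center, as in the proof of \cite[Theorem 1.12]{Fuj25}. The theorem of \cite{FJLR} and the inversion of adjunction of \cite{FH23} then show that $F\simeq\PP^d$. If the whole fiber has dimension $d$, Castelnuovo--Mumford regularity embeds $X$ in $\PP^d\times W$. We exclude larger components by applying this special case to a contraction of an auxiliary model. For contractions of fiber type we combine \cite{FJLR} with the method of \cite{HN13}.

Section \ref{sec:adj} contains the adjunction argument and a lemma on linear systems. Section \ref{sec:main} contains the proofs of the statements above.

\section{Components of fibers and linear systems}\label{sec:adj}

We use the terminology and basic results of \cite{KM98} and \cite{Fuj11}, including the cone and contraction theorem for lc pairs. We also use the following facts about a pair $(X,\Theta)$.

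\begin{itemize}
\item[(A)] \cite[Corollary 1.2]{FJLR}. If $(X,\Theta)$ is projective and lc and has a $(K_X+\Theta)$-negative extremal ray of length greater than $\dim X$, then $X$ is a projective space.
\item[(B)] \cite[Theorem 1.2]{FH23}. Let $\nu\colon V\to F$ be the normalization of an lc center. There is a resolution $p\colon V'\to V$ with
\[
p^*\nu^*(K_X+\Theta)=K_{V'}+P+M,
\]
where $p_*P\geq0$, and $M$ is nef if $F$ is projective. The image in $F$ of the components of $P$ with coefficient at least $1$ is the set of points of $F$ that lie on $\Nlc(X,\Theta)$ or on an lc center not containing $F$.
\item[(C)] \cite[Theorem 8.1]{Fuj11}. Let $\varphi\colon X\to W$ be projective and let $N$ be a Cartier divisor with $N-(K_X+\Theta)$ $\varphi$-ample. Let $F$ be a possibly empty union of lc centers disjoint from $\Nlc(X,\Theta)$. Let $\mathcal J$ be the product of the ideal of $F$ and the non-lc ideal. Then $R^i\varphi_*(\mathcal J\otimes\cO_X(N))=0$ for $i>0$.
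\item[(D)] \cite[Theorem 9.1]{Fuj11}. If $(X,\Theta)$ is lc, intersections of lc centers are unions of lc centers, and minimal lc centers are normal.
\end{itemize}

We first put (A) in a form that makes no reference to singularities.

\begin{lem}\label{lem:absolute}
Let $V$ be a normal projective variety of dimension $d\geq1$, and let $H$ be an ample $\RR$-divisor with $H\cdot C>d$ for every rational curve $C$. Let $p\colon V'\to V$ be a resolution, and suppose that $K_{V'}+tp^*H$ is not pseudoeffective for any $t\in(0,1)$. Then $V\simeq\PP^d$ and $\deg H\leq d+1$.
\end{lem}

\begin{proof}
Curves of bounded $H$-degree lie in finitely many numerical classes. Hence there is $t\in(0,1)$ with $tH\cdot C>d$ for all rational curves $C$. Let $g\colon Y\to V$ be a minimal model of $V'$ over $V$ \cite{BCHM}. Since $Y$ is terminal, $K_Y+tg^*H$ is not pseudoeffective, so it is negative on an extremal ray $R$ of $\NE(Y)$. This ray is $K_Y$-negative. As $K_Y$ is $g$-nef, $g$ contracts no curve in $R$. Every rational curve $C$ in $R$ therefore satisfies $-K_Y\cdot C>tg^*H\cdot C>d$. By (A), $Y\simeq\PP^d$, and so $g$ is an isomorphism. The bound on $\deg H$ follows from the hypothesis.
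\end{proof}

Let $\varphi\colon X\to W$ be a contraction with $\dim W>0$, and let $F\not\subset\Nlc(X,\Delta)$ be a component of $\varphi^{-1}(w)$. We write $c(F)\geq0$ for the log canonical threshold of $\mathfrak m_w\cO_X$ with respect to $(X,\Delta)$ at the generic point of $F$. Since $F$ is a component of the zero set of this ideal, the threshold is computed by a divisor with center $F$.

\begin{prop}\label{prop:center}
Let $\varphi\colon X\to W$ be a log Fano contraction of a pair $(X,\Delta)$ with $\dim W>0$. Let $F\not\subset\Nlc(X,\Delta)$ be a component of $\varphi^{-1}(w)$ of dimension $d\geq1$ on which all rational curves have degree greater than $d$. Then $F\simeq\PP^d$, and its lines have degree at most $d+1$.

Moreover, after shrinking $W$ around $w$, there is an effective $\RR$-Cartier divisor $B$ on $W$ such that $\Theta=\Delta+\varphi^*B$ has the following properties.
\begin{enumerate}
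\item The pair $(X,\Theta)$ is lc.
\item Each component $F'$ of $\varphi^{-1}(w)$ with $c(F')\leq c(F)$ is an lc center of $(X,\Theta)$.
\item Each lc center of $(X,\Theta)$ that meets $F$ contains $F$. In particular, this holds for the lc centers of $(X,\Delta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that $W$ is affine. Take an integer $m>c(F)$ and the divisors $B_1,\dots,B_m$ of general linear combinations of generators of $\mathfrak m_w$. Put $B=\frac{c(F)}m\sum B_i$. By Bertini's theorem on a log resolution, $(X,\Theta)$ is lc at the generic point of $F$, and $F$ is an lc center.

Apply (B) and put $H=-\nu^*(K_X+\Theta)$. This divisor is ample and has degree greater than $d$ on all rational curves of $V$. For $t<1$,
\[
(K_{V'}+tp^*H)\cdot(p^*H)^{d-1}=-(P+M)\cdot(p^*H)^{d-1}-(1-t)H^d<0.
\]
By Lemma \ref{lem:absolute}, $V\simeq\PP^d$ and $d<\deg H\leq d+1$. Hence $p_*(P+M)$ has degree less than $1$.

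Let $A$ be ample on $V'$ and choose $0\leq D\sim_\RR M+\varepsilon A$. For small $\varepsilon>0$, the effective divisor $\Xi=p_*(P+D)$ has degree less than $1$, so $(\PP^d,\Xi)$ is klt. As $K_{V'}+P+D$ is $p$-nef, the negativity lemma gives
\[
K_{V'}+P+D\leq p^*(K_{\PP^d}+\Xi).
\]
Thus all coefficients of $P$ are less than $1$. By (B), $F$ is disjoint from $\Nlc(X,\Theta)$ and is contained in every lc center that meets it. By (D), $F$ is normal, so $F\simeq\PP^d$.

By (C) with $N=0$, the map
\[
\cO_W=\varphi_*\cO_X\longrightarrow\varphi_*\cO_F\oplus\varphi_*\cO_{\Nlc(X,\Theta)}
\]
is surjective. So some function on $W$ equals $1$ at $w$ and vanishes on the image of $\Nlc(X,\Theta)$. After shrinking $W$ we obtain (1). In particular, lc centers of $(X,\Delta)$ are lc centers of $(X,\Theta)$, which completes (3). Finally, if $c(F')\leq c(F)$, a divisor computing $c(F')$ has log discrepancy at most $0$ for $(X,\Theta)$. Together with (1), this gives (2).
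\end{proof}

\begin{defn}\label{def:system}
Let $\cM$ be a finite-dimensional linear system of Weil divisors on a normal variety $Z$ that is \emph{mobile}, that is, has no fixed component. Let $\Gamma\geq0$ and $\lambda>0$, and suppose that $K_Z+\Gamma+\lambda\cM$ is $\RR$-Cartier. On a birational model $\rho\colon Z'\to Z$ where the birational transform $\cM'$ is free, write
\[
K_{Z'}+\Gamma'+\lambda\cM'=\rho^*(K_Z+\Gamma+\lambda\cM).
\]
The log discrepancies of $(Z,\Gamma+\lambda\cM)$ are those of $(Z',\Gamma')$. We say that $(Z,\Gamma+\lambda\cM)$ is lc if they are all nonnegative. Equivalently, $(Z,\Gamma+\frac\lambda m\sum_{i=1}^mM_i)$ is lc for $m>\lambda$ general members $M_i$.
\end{defn}

The next lemma is a variant of \cite[Theorem 18.22]{Kol92}.

\begin{lem}\label{lem:cut}
Let $(Z,\Gamma+\lambda\cM)$ be lc, where $\cM$ is mobile, $\QQ$-Cartier and of dimension $d$, and $\lambda>d$. Suppose that $Z$ is of klt type, that is, $(Z,\Gamma_0)$ is klt for some $\Gamma_0\geq0$. Let $V$ be a component of the base locus of $\cM$. Let $\widetilde Z$ be the index one cover of $\cM$ near the generic point of $V$, and let $\eta\in\widetilde Z$ lie over that point. Then $\cO_{\widetilde Z,\eta}$ is regular of dimension $d+1$. In suitable parameters the base ideal is $(t^k,x_1,\dots,x_d)$ with $k\geq1$, and the pullback $\widetilde\Gamma$ of $\Gamma$ satisfies $\mult_\eta\widetilde\Gamma<1$.
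\end{lem}

\begin{proof}
The cover is \'etale in codimension one. We may therefore assume that $Z=\widetilde Z$ and that $\cM$ is spanned by $d+1$ functions, generating an ideal $\mathfrak a$. Taking a convex combination with $\Gamma_0$, we find a klt triple $(Z,\Gamma_1,\mathfrak a^{\mu})$ with $\mu>d$.

Since $\mu>1$, the zero set of $\mathfrak a$ contains no divisor. For a general member $Z_1$ of $\cM$, Bertini's theorem on a log resolution shows that $(Z,Z_1+\Gamma_1,\mathfrak a^{\mu-1})$ is plt. Hence the Cartier divisor $Z_1$ is normal. By adjunction it carries a klt triple with ideal $\mathfrak a\cO_{Z_1}$ and exponent $\mu-1$.

After $d$ such steps we reach a normal subscheme $Z_d=\{x_1=\dots=x_d=0\}$ through $\eta$ on which $\mathfrak a$ is principal and nonzero. So $\cO_{Z_d,\eta}$ is a discrete valuation ring. If $t$ lifts a uniformizer, then $t,x_1,\dots,x_d$ are regular parameters of $\cO_{Z,\eta}$ and $\mathfrak a=(t^k,x_1,\dots,x_d)$. The blow-up of $\eta$ has log discrepancy
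\begin{equation}\label{eq:disc}
d+1-\lambda-\mult_\eta\widetilde\Gamma.
\end{equation}
This is nonnegative, which gives the last assertion.
\end{proof}

\section{Contractions of large length}\label{sec:main}

We begin with birational contractions whose whole fiber has dimension $d$ and reduce the general birational case to this one. We then turn to contractions of fiber type and to foliations.

\subsection{Birational contractions with a fiber of dimension $d$}

\begin{prop}\label{prop:special}
Let $\varphi\colon X\to W$ be a birational log Fano contraction of an lc pair $(X,\Delta)$. Suppose that $d=\dim\varphi^{-1}(w)\geq1$ and $\lambda=l_w>d$. Then the scheme-theoretic fiber over $w$ is $\PP^d$, we have $\lambda\leq d+1$, and Theorem \ref{thm:main}(2) holds over an \'etale neighborhood of $w$. Moreover, near this fiber every line bundle on $X\subset\PP^d\times W$ is a power of $L=\cO_X(1)$.
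\end{prop}

\begin{proof}
The fiber is connected, so Proposition \ref{prop:center} applies to each of its components. Apply it to a component $F$ for which $c(F)$ is largest. Every component is then an lc center of $(X,\Theta)$, and any component that meets $F$ contains $F$. Hence the reduced fiber is $F\simeq\PP^d$. Its lines have degree $\lambda\leq d+1$.

Let $A$ be a $\varphi$-ample line bundle and write $A|_F=\cO(m)$. By proper base change,
\[
(R^2\varphi_*\mu_m)_w=H^2_{\text{\'et}}(F,\mu_m).
\]
The Kummer class of $A$ vanishes in this group, because $A|_F$ is an $m$-th power. After passing to an affine \'etale neighborhood of $w$, we can therefore write $A=L^{\otimes m}$. The line bundle $L$ is $\varphi$-ample and $L|_F=\cO(1)$.

Let $N$ be a line bundle of nonnegative degree on $F$. Then $N-(K_X+\Theta)$ is ample over a neighborhood of $w$. By (C), every section of $N|_F$ extends over that neighborhood. In particular, a line bundle of degree zero on $F$ is trivial near $F$, which proves the last assertion. After shrinking $W$, we get
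\[
K_X+\Delta+\lambda L\sim_\RR0,
\]
and $L$ is generated by $d+1$ sections extending the coordinates of $F$. They define a finite morphism $h\colon X\to\PP^d\times W$.

For $1\leq i\leq d$, the divisor $-iL-(K_X+\Delta)\sim_\RR(\lambda-i)L$ is ample. By (C),
\[
H^i(\PP^d\times W,h_*\cO_X(-i))=H^i(X,L^{-i})=0.
\]
Thus $h_*\cO_X$ is $0$-regular over $W$ and is generated by global sections \cite[Example 1.8.24]{Laz04}. Since $H^0(X,\cO_X)=H^0(W,\cO_W)$, the map $\cO_{\PP^d\times W}\to h_*\cO_X$ is surjective. So $h$ is a closed immersion. The fiber over $w$ is a $d$-dimensional closed subscheme of $\PP^d$, hence equals $\PP^d$.

As $\varphi$ is birational, $X$ is the graph of the system $\cM$ obtained by pushing forward the hyperplanes. The divisor $K_W+\varphi_*\Delta+\lambda\cM$ is $\RR$-linearly trivial and pulls back to $K_X+\Delta+\lambda L$. Hence $(W,\varphi_*\Delta+\lambda\cM)$ has the same log discrepancies as $(X,\Delta)$ and is lc.

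Finally, every contracted curve now has degree at least $\lambda$. A fiber component of dimension $e$ with $1\leq e\leq d$ contains a curve of degree at most $e+1$ by Proposition \ref{prop:center}. So $e=d$, and the exceptional locus has the form $\PP^d\times T$.
\end{proof}

The proof of the next lemma adapts an argument with flips that Shokurov used for one-dimensional fibers \cite[Example 1]{Sho02}.

\begin{lem}\label{lem:flip}
In the situation of Proposition \ref{prop:special}, suppose that $X$ is of klt type.
\begin{enumerate}
\item Some prime divisor over $X$ has log discrepancy less than $1$ with respect to $(X,\Delta)$.
\item No reduced $\QQ$-Cartier divisor $S\leq\Delta$ is positive on the lines of $\varphi^{-1}(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
Both assertions may be checked after an \'etale base change. So assume that $W$ is affine and that $X\subset\PP^d\times W$ is the graph of $\cM$. A small perturbation of $\Delta$ is klt and log Fano over $W$, so $W$ is of klt type. By \cite{BCHM}, there is a small projective morphism $Z\to W$ such that the birational transform $\cM_Z$ is $\QQ$-Cartier and $-\cM_Z$ is ample over $W$. The variety $Z$ is of klt type. If $\Gamma$ is the transform of $\varphi_*\Delta$, then $(Z,\Gamma+\lambda\cM_Z)$ has the same log discrepancies as $(X,\Delta)$.

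If $\cM_Z$ were free, it would be both nef and anti-ample over $W$. Then $Z=W$ and $\varphi$ would be an isomorphism. So $\cM_Z$ has base points, and we apply Lemma \ref{lem:cut} to a component of its base locus. The number \eqref{eq:disc} lies in $[0,1)$. The induced divisor over $Z$ has log discrepancy equal to this number divided by a ramification index \cite[proof of Proposition 5.20]{KM98}. This proves (1).

Suppose that $S$ violates (2). We may assume that $W$ was chosen so small that $S\sim_\QQ sL$ with $s>0$. For large divisible $m$, the divisor $mS$ is cut out by a form of degree $ms$ in the coordinates of $\PP^d$, with coefficients in $\cO(W)$. On $\widetilde Z$ this form lies in the base ideal and defines the pullback of the transform of $m\varphi_*S$. Hence $\widetilde\Gamma$ has a component of coefficient one through $\eta$. This contradicts $\mult_\eta\widetilde\Gamma<1$.
\end{proof}

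\subsection{General birational contractions}

\begin{prop}\label{prop:irreducible}
Under the hypotheses of Theorem \ref{thm:main}, if $\varphi$ is birational, then $F$ is the only component of $\varphi^{-1}(w)$.
\end{prop}

\begin{proof}
Take $W$ affine and $\Theta$ as in Proposition \ref{prop:center}, and put $H=-(K_X+\Theta)$. Choose a $\QQ$-factorial dlt blow-up $(Y_0,\Theta_0)\to(X,\Theta)$ on which some component $S_0$ of $\lfloor\Theta_0\rfloor$ has image $F$. Run a minimal model program over $X$, with ample scaling, for
\[
K_{Y_0}+\Theta_0-S_0\sim_{\RR,X}-S_0.
\]
Adding $S_0$ gives an lc pair that is $\RR$-linearly trivial over $X$. The program therefore ends with a good minimal model $g\colon Y\to X$; see \cite[Theorems 1.1 and 4.1]{Bir12} and \cite[Theorem 1.1]{Has19}. Each step is $S_0$-positive, so $S_0$ is not contracted. Let $S$ and $\Theta_Y$ be the transforms of $S_0$ and $\Theta_0$. Then $Y$ is $\QQ$-factorial and klt, $(Y,\Theta_Y)$ is lc, and
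\[
K_Y+\Theta_Y=-g^*H,\qquad g(S)=F,\qquad -S\text{ is $g$-semiample}.
\]

We claim that $-S$ is nef over $W$. Otherwise $S\cdot R>0$ for some extremal ray $R$ of $\NE(Y/W)$. Since $-S+mg^*H$ is nef over $W$ for $m\gg0$, we have $g^*H\cdot R>0$. So $R$ is $(K_Y+\Theta_Y)$-negative. Let $\psi\colon Y\to Y'$ be its contraction, which is birational. Every curve in $R$ meets $S$, so it lies over $w$, and it is not contracted by $g$. Hence every rational curve in $R$ has degree greater than $d$.

Let $G$ be a positive-dimensional component of a fiber of $\psi$. The morphism $g$ is finite on $G$. If $g(G)\subset F$, then $\dim G\leq d$. Otherwise $g(G)$ lies in another component $F'$ of $\varphi^{-1}(w)$, and $G\cap S$ is a nonempty divisor in $G$ that maps into $F\cap F'$. In this case
\[
\dim G-1\leq\dim(F\cap F')\leq d-1.
\]
So all fibers of $\psi$ have dimension at most $d$. Lemma \ref{lem:flip}(2) now applies to $\psi$ and $(Y,\Theta_Y)$, and contradicts $S\cdot R>0$. This proves the claim.

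The fiber of $Y\to W$ over $w$ is connected and meets $S$. If it were not contained in $S$, it would contain a curve with positive intersection with $S$. Hence it is contained in $S$, and $\varphi^{-1}(w)=g(S)=F$.
\end{proof}

\subsection{Contractions of fiber type and proof of the main theorem}

The first half of the next proof shows that the morphism is equidimensional near the given fiber. The second half follows \cite{HN13}.

\begin{prop}\label{prop:bundle}
Let $\varphi\colon X\to W$ be a contraction of normal varieties and let $H$ be a $\varphi$-ample $\RR$-divisor. Suppose that the general fiber is $\PP^d$, $d\geq1$, with lines of $H$-degree at most $d+1$. Suppose that $\varphi^{-1}(w)$ has a component $F$ of dimension $d$, and that $H\cdot C>d$ for every contracted rational curve $C$. Then $\varphi$ is a $\PP^d$-bundle over a neighborhood of $w$.
\end{prop}

\begin{proof}
A limit of lines in general fibers is a cycle with rational components and of degree at most $d+1\leq2d$. It is therefore irreducible and reduced.

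Choose a projective birational morphism $W'\to W$ such that the main component $X'$ of $X\times_WW'$ is flat over $W'$. Every component of $X'\times_{W'}X'$ dominates $W'$. So any two points of a fiber $X'_{w'}$ lie on a limit of lines inside that fiber, and $X'_{w'}$ is irreducible.

Let $F^\circ\subset F$ be the complement of the other components of $\varphi^{-1}(w)$, and fix $x\in F^\circ$. For $w'$ over $w$, the following are equivalent: $X'_{w'}$ has support $F$; it contains $x$; it meets $F^\circ$. The second condition is closed, and it holds for some $w'$ because $X'\to X$ is surjective. The third is open by flatness. The fiber of $W'\to W$ over $w$ is connected, so the conditions hold at all of its points. Hence $\varphi^{-1}(w)=F$. After shrinking $W$, all fibers have dimension $d$, and the same argument shows that they are irreducible.

Let $V$ be the normalization of any reduced fiber and let $V'$ be a resolution. The strict transform $C\subset V'$ of a limit of lines through two very general points is very free. Thus $-K_{V'}\cdot C\geq d+1\geq H\cdot C$, and Lemma \ref{lem:absolute} gives $V\simeq\PP^d$. The image of $C$ in $V$ is a line, since its $H$-degree is at most $2d$. So a $\varphi$-ample line bundle has the same Hilbert polynomial on all the normalized fibers.

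Comparing leading coefficients shows that every cycle-theoretic fiber has multiplicity one. By \cite[Theorem I.6.5]{Kol96}, the fibers are generically reduced. A projective family over a normal base with generically reduced fibers of the same pure dimension has a simultaneous normalization if the Hilbert polynomial of the normalized fibers is constant \cite[Theorem 12]{Kol11}. Since $X$ is normal, this simultaneous normalization is $X$ itself. Thus $\varphi$ is flat with fibers $\PP^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\varphi$ is birational. By Proposition \ref{prop:center}, $(X,\Delta)$ is lc over a neighborhood of $w$. Propositions \ref{prop:irreducible} and \ref{prop:special} give the assertion.

Suppose that $\varphi$ has relative dimension $e\geq1$, so that $e\leq d$. Cycles of bounded degree with rational components form a proper family over $W$ \cite[II.2.2]{Kol96}. After shrinking $W$, we may thus assume that all contracted rational curves have degree greater than $d$. A general fiber $V$ is normal, and $H=-(K_X+\Delta)$ satisfies $K_V+H|_V=-\Delta|_V$. By Lemma \ref{lem:absolute}, $V\simeq\PP^e$ and its lines have degree at most $e+1$. Hence $e=d$, and Proposition \ref{prop:bundle} gives (1) and $\lambda\leq d+1$.

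It remains to prove the converse, which is local on $W$. Let $L$ be the pullback of the hyperplane system to the normalized graph $X$, and define $\Delta$ by
\[
K_X+\Delta+\lambda L=\varphi^*(K_W+\Gamma+\lambda\cM).
\]
We show that every $\varphi$-exceptional prime divisor $E$ has log discrepancy less than $1$. Represent $\lambda\cM$ by general members as in Definition \ref{def:system}, and take a $\QQ$-factorial dlt blow-up $Z\to W$. If $E$ is a divisor on $Z$, its log discrepancy is $0$.

Otherwise $E$ is an exceptional divisor of the normalized graph of $\cM_Z$ over $Z$. Its center on $Z$ lies in the base locus and has codimension at most $d+1$. By Lemma \ref{lem:cut}, the center is a component of the base locus. So $E$ is dominated by the unique exceptional divisor of the blow-up of $(t^k,x_1,\dots,x_d)$ on the index one cover. That divisor has log discrepancy at most $1+kd-k\lambda<1$, and the same bound holds for $E$.

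Hence $\Delta\geq0$. The pair $(X,\Delta)$ is lc, and $\varphi$ is log Fano with fibers of dimension at most $d$. Every contracted curve has degree at least $\lambda$. By the first part of the theorem, each positive-dimensional fiber is $\PP^d$, with lines of degree at most $d+1<2\lambda$. This degree is a positive integral multiple of $\lambda$, so it equals $\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:canonical}]
Apply Theorem \ref{thm:main} with $\Delta=0$. All log discrepancies of $X$ are at least $1$, so Lemma \ref{lem:flip}(1) excludes case (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:klt}]
Over an affine neighborhood of $\varphi(F)$ there is an effective Cartier divisor $G$ with $-G$ $\varphi$-ample. For small $\varepsilon>0$, the pair $(X,\Delta+\varepsilon G)$ is klt, and all contracted rational curves have degree at least $d+\varepsilon$ with respect to it. Apply Theorem \ref{thm:main}.
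\end{proof}

\begin{ex}\label{ex:sharp}
Let $Q$ be a smooth quadric of dimension $d\geq3$.
\begin{enumerate}
\item The projection $Q\times W\to W$, with $W$ smooth, has $l_w=d$. So the inequalities in Theorem \ref{thm:main}, Corollary \ref{cor:canonical} and Theorem \ref{thm:foliation} must be strict.
\item Blow up the vertex of the cone over $Q$, let $F\simeq Q$ be the exceptional divisor, and put $\Delta=(1+b)F$ with $b\geq-1$. Then $l_w=d+b$. For $b<0$ the pair is klt, so the bound in Corollary \ref{cor:klt} cannot be lowered. For $b=0$ it is lc, so that corollary fails for lc pairs. For $b>0$ we see that the hypothesis $F\not\subset\Nlc(X,\Delta)$ cannot be dropped.
\item Let $W$ be the cone over $(\PP^d\times\PP^1,\cO(1,m))$, and let $X\to W$ be the small modification with fiber $\PP^d$. Then $X$ is klt, with transversal singularity $\frac1m(1,1)$, and $l_w=d+1-2/m$ for $\Delta=0$. Taking $m\geq3$ shows that case (2) occurs without a boundary and that Corollary \ref{cor:canonical} fails for klt varieties.
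\item On a smooth surface, contract a $(-1)$-curve $F$ and a $(-2)$-curve $F'$ with $F\cdot F'=1$. For $\Delta=\frac3{10}F+\frac15F'$, their degrees are $\frac{11}{10}$ and $\frac1{10}$. So in Theorem \ref{thm:main} it is not enough to test the curves contained in $F$.
\end{enumerate}
\end{ex}

\subsection{Foliations}

Let $(\cF,\Delta)$ be as in Theorem \ref{thm:foliation}. We use the cone theorem and the existence of Property $(*)$ modifications from \cite[Section 3]{ACSS}; see also \cite{CHLX}. By these results every $(K_\cF+\Delta)$-negative extremal ray is spanned by a curve. They also provide a projective birational morphism $g\colon Y\to X$, an equidimensional contraction $f\colon Y\to Z$ onto a smooth projective variety inducing the pulled-back foliation $\cF_Y$, a divisor $\Delta_Y\geq0$, and a simple normal crossing divisor $\Sigma_Z$ on $Z$. With $G=f^{-1}(\Sigma_Z)_{\mathrm{red}}$, these satisfy:
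\begin{itemize}
\item[(i)] $g^*(K_\cF+\Delta)=K_{\cF_Y}+\Delta_Y\sim_{\QQ,Z}K_Y+\Delta_Y+G$.
\item[(ii)] If a reduced divisor $\Sigma\geq\Sigma_Z$ has simple normal crossings near $z\in Z$, then $(Y,\Delta_Y+G+f^*(\Sigma-\Sigma_Z))$ is lc near $f^{-1}(z)$.
\item[(iii)] Every $(K_{\cF_Y}+\Delta_Y)$-negative extremal ray of $\NE(Y)$ is spanned by a curve contracted by $f$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:foliation}]
If $Z$ is a point, this is (A). Assume $\dim Z>0$. Choose an extremal ray $R_Y$ of $\NE(Y)$ with $g_*R_Y=R$. By (i) and (iii), it is a $(K_Y+\Delta_Y+G)$-negative extremal ray over $Z$. Its rational curves have degree greater than $r$. Let $\psi$ be its contraction over $Z$.

Let $F$ be a positive-dimensional component of a fiber of $\psi$, lying over $z\in Z$. Then $\dim F\leq r$, and Proposition \ref{prop:center} forces $\dim F=r$. Choose $\Sigma$ in (ii) with $\dim Z$ components through $z$. By (D), $f^{-1}(z)$ is a union of lc centers of the resulting pair. Since it is connected, Proposition \ref{prop:center}(3) gives $F=f^{-1}(z)$. It follows that $\psi$ is of fiber type and that all its fibers are fibers of $f$. So $\psi=f$, and $f$ is a $\PP^r$-bundle by Theorem \ref{thm:main}. In particular $K_{\cF_Y}=K_{Y/Z}$, and $\Delta_Y$ has degree $\delta<1$ on lines. By (ii), $\Delta_Y$ contains no fiber.

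We now descend $f$ to $X$. Let $B$ be the normalization of a curve contracted by $g$. This curve is not contracted by $f$, and it defines a section $\sigma$ of $Y\times_ZB=\PP_B(\mathcal E)$. Twist $\mathcal E$ so that the tautological class $\xi$ satisfies $\xi\cdot\sigma=0$. The pullback of an ample class on $X$ is then a positive multiple of $\xi$. So $\xi$ is nef and $\xi^{r+1}=\deg\mathcal E\geq0$.

Let $\Phi$ be the class of a fiber. By (i), $(K_{Y/Z}+\Delta_Y)\cdot\sigma=0$. Hence the pullback of $\Delta_Y$ is an effective divisor of class $\delta\xi-(\deg\mathcal E)\Phi$. Intersecting with $\xi^r$ gives $(\delta-1)\deg\mathcal E\geq0$. Thus $\xi^{r+1}=0$, and all fibers of $\PP_B(\mathcal E)\to B$ have the same image in $X$.

Consider the morphism $Z\to\operatorname{Chow}(X)$ given by $z\mapsto g_*[f^{-1}(z)]$, and let $Z\to W$ be its Stein factorization. We have shown that $Y\to W$ contracts every curve contracted by $g$. By the rigidity lemma it factors through a contraction $\varphi\colon X\to W$. The fibers of $\varphi$ are the $r$-dimensional sets $g(f^{-1}(z))$. So $\varphi$ contracts exactly the curves in $R$, the morphism $Z\to W$ is birational, and $\varphi$ induces $\cF$.

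A general fiber of $\varphi$ is normal and is a finite birational image of $\PP^r$, so it is $\PP^r$. The $\varphi$-ample divisor $H=-(K_\cF+\Delta)$ has degree $r+1-\delta$ on its lines. By Proposition \ref{prop:bundle}, $\varphi$ is a $\PP^r$-bundle, and therefore $\cF=T_{X/W}$.
\end{proof}

\end{document}
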